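# SELF-AVERAGING AND CONVEXITY OF THE INVERSE LOCALIZATION LENGTH OF CLASSICAL WAVES IN MEDIA WITH ANISOTROPIC DISORDER

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the field of a point source in 2D and 3D continuous random media, without expanding in the strength of the disorder. The media include those with an anisotropic Gaussian correlation function and Gaussian statistics, as well as general stationary ergodic structures with an arbitrarily weak Gaussian admixture. For almost every wave number and disorder strength, we prove that the inverse localization length exists in each direction and is nonrandom. Extended homogeneously to all vectors, it obeys the triangle inequality. The directions in which the wave is not exponentially localized therefore form a linear subspace. In particular, the critical angle predicted by first-order Bragg theory, which separates localized from extended sectors, does not exist for any degree of anisotropy. The proof uses neither independence of distant regions nor positivity of the Green function.

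Whether a disordered medium can trap a wave in some directions and transmit it in others is a basic question about anisotropic localization. Samelsohn and Freilikher [1] addressed it with a perturbative path integral and a spectral filter that retains first-order Bragg scattering. They predicted that a sufficiently anisotropic 2D medium localizes radiation within certain angular sectors and leaves it extended in the remaining ones. Diagrammatic theories [2,3] suggest instead that diffusion stops along all axes together. Both approaches involve uncontrolled approximations, and the first assumes that the directional decay rate exists and is self-averaging. These properties, and convexity of the rate, have been proved below the spectrum, where the Green function is a sum of positive path contributions [4,5]. Decay rates are also known to exist on trees [6]. Inside the spectrum of a continuous medium, the fractional-moment method gives upper bounds on the field at band edges or strong disorder, assuming independence at a distance [7]. A recent preprint [8] announces pure point spectrum for the 2D lattice model with independent uniform site potentials. To our knowledge, the existence of the directional rate has not been proved for propagating waves in a multidimensional continuous medium.

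Here we prove that the rate exists and is convex, which rules out the sectors of Ref. [1]. The main step is to show that, with high probability, direct transmission between two points is almost as large as transmission relayed through any third point. Destructive interference is what makes this difficult. Moreover, a medium with Gaussian correlations has analytic realizations, so it cannot be altered in one region while being kept fixed elsewhere. We therefore probe it with Bragg lattices that have a Gaussian envelope.

We work in dimension $d=2$ or $3$, with the equation

$$(\nabla^2+q)\,G(a,\cdot)=-\delta_a ,\qquad q=k^2(1+\tilde\varepsilon), \tag{1}$$

where $a$ is the position of the source and $G$ is the limit of vanishing absorption. The permittivity fluctuation is real and has the form

$$\tilde\varepsilon=\sigma(X+Y),\qquad \mathbb E\,X(x)X(y)=\beta^2e^{-|x-y|^2/2l^2}. \tag{2}$$

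Here $X$ is a centered Gaussian field, with arbitrary $\beta,l>0$. We take $l$ as the unit of length. The field $Y$ is independent of $X$, stationary and ergodic, and satisfies $\mathbb E\exp(c_0\sup_{|x|\le1}Y^2)<\infty$ for some $c_0>0$. It carries the anisotropy and may have correlations of any range.

Every centered stationary Gaussian medium with a Hölder continuous correlation function and power spectrum $\Phi_\varepsilon(K)\ge c_1e^{-c_2|K|^2}$, $c_1,c_2>0$, is of this form. One assigns a small multiple of the lower bound to $X$ and the rest of the spectrum to $Y$. This covers Gaussian, exponential and von Kármán correlations, stretched by any finite factor.

Since a standing wave has nodes, we measure the intensity with a detector of unit radius. With $B(x,r)$ the ball of center $x$ and radius $r$, put

$$u_a=G(a,\cdot),\qquad m_a(x)=\|u_a\|_{L^2(B(x,1))},\qquad D(a,x)=-\ln m_a(x). \tag{3}$$

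Our result is the following.

**Theorem.** *For almost every pair $k,\sigma>0$ there is a finite nonrandom function $\gamma$ such that, for each $x\in\mathbb R^d$, with probability one*

$$\lim_{t\to\infty}t^{-1}D(0,tx)=\gamma(x). \tag{4}$$

*This function is a seminorm:*

$$\gamma\ge0,\qquad \gamma(tx)=|t|\gamma(x),\qquad \gamma(x+y)\le\gamma(x)+\gamma(y). \tag{5}$$

*For $x\neq0$, the limit (4) also holds with $-\ln|G(0,tx)|$ in place of $D(0,tx)$, in probability and almost surely along integer $t$.*

The inverse localization length of Ref. [1] is thus $\xi^{-1}(\mathbf k)=2\gamma(\mathbf k/k)$. After constructing $G$, we prove the theorem in five steps: a deterministic lower bound, a bound on the linear response, a Harnack inequality, the relay inequality, and passage to the limit.

We use two standard interior estimates. If $(\nabla^2+q)z=-f$ in $B=B(x,r)$, where $r\le1$, $|q|\le M$ and $M\geq1$, then

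$$|z(x)|\le CMr^{-d/2}\big(\|z\|_{L^2(B)}+\|f\|_{L^2(B)}\big),\qquad |\nabla z(x)|\le C(r^{-1}+Mr)\sup_B|z|, \tag{6}$$

the second for $f=0$. The letter $C$ denotes constants that may change from line to line and may depend on $k$, $\sigma$ and the statistics of the medium.

To construct $G$, let $H=-\nabla^2-k^2\tilde\varepsilon$. Its potential almost surely grows at most logarithmically, so $H$ is essentially self-adjoint. Put $J=1+|x|^2$ and $Q=J^{-1}(H-i)^{-1}$. By (6), the row at $x$ of the kernel of $(H-i)^{-1}$ has $L^2$ norm at most $C(1+\sup_{B(x,1)}|\tilde\varepsilon|)$. Hence the Hilbert–Schmidt norm of $Q$ satisfies $\mathbb E\|Q\|_{HS}^2<\infty$. We have

$$\Gamma(\zeta)\equiv J^{-1}(H-\zeta)^{-1}J^{-1}=J^{-1}\frac{H+\zeta}{H^2+1}J^{-1}+(\zeta^2+1)\,Q(H-\zeta)^{-1}Q^* . \tag{7}$$

The results of de Branges and Naboko, presented in Ref. [7], state that $Q(H-E-i0)^{-1}Q^*$ exists in Hilbert–Schmidt norm for almost every $E$. They also state that this norm exceeds $\lambda$ on a set of $E$ of measure at most $C\|Q\|_{HS}^2/\lambda$.

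Fix $k^2\sigma$, integrate over $E$ in bounded intervals, and apply Fubini's theorem. It follows that, for almost every $(k,\sigma)$, the norm limit $\Gamma=\Gamma(k^2+i0)$ exists almost surely and $\mathbb E\|\Gamma\|^{1/2}<\infty$. We fix such a pair and set $G=J\Gamma J$.

From now on $T$ is a sufficiently large parameter, and $A\lesssim A'$ means $A\le(\ln T)^CA'$. Let $\Omega_T$ be the event that $\Gamma$ exists and

$$\|\Gamma\|\le T^3,\qquad |q(x)|\le\ln(T+|x|)\quad\text{for all }x. \tag{8}$$

By Markov's inequality and the Gaussian tail bound on $\tilde\varepsilon$, it fails with probability at most $CT^{-3/2}$. On $\Omega_T$, Eq. (6) gives

$$|(Gf)(a)|\le T^C\|Jf\|_2,\qquad \|u_a/J\|_2\le T^C\qquad(|a|\le20T), \tag{9}$$

where the kernel is defined by $(Gf)(a)=\int u_af$. It satisfies Eq. (1) and reciprocity, $u_a(b)=u_b(a)$. By (6), $|u_a|$ is also bounded by a power of $T$ in $B(0,15T)$, outside any ball around $a$ whose radius is a fixed negative power of $T$.

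The first step limits how fast a solution can decay. It is a version of the estimates of Meshkov and of Bourgain and Kenig [9]. We derive it because we need propagation both inward and outward. We work on $\Omega_T$ inside $B(0,20T)$, with all radii at least $T^{-C}$.

*Let $z$ solve $(\nabla^2+q)z=0$ in a shell $s<|x|<R$, with $R\ge8s$ and $x$ measured from the center of the shell. Suppose $|z|\le1$ there and $|z(x_0)|\ge e^{-A}$, with $A\ge1$. Then*

$$-\ln S\lesssim A+R^{4/3} \tag{10}$$

*in each of two cases: (i) $2s\le|x_0|\le R/4$, and $S$ is the supremum of $|z|$ over $s<|x|<2s$; (ii) $4s\le|x_0|\le R/2$, and $S$ is the supremum over $R/2<|x|<R$.*

Take a smooth cutoff $\chi$ that equals one for $3s/2\le|x|\le2R/3$ and is supported in $5s/4<|x|<4R/5$. Put $t=\ln|x|$ and $y=e^{(d-2)t/2}\chi z$. On each spherical harmonic, $|x|^2\nabla^2$ acts on $y$ as $\partial_t^2-\lambda^2$ with a real $\lambda$.

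Let $\ell=\ln(R/s)$. Let $\tau=\ln(R/|x|)$ in case (i) and $\tau=\ln(|x|/s)$ in case (ii). For $\alpha>0$, the weight $h(t)=\alpha(\tau+\tau^2/2\ell)$ satisfies $0\le h\le2\alpha\ell$ and $h''=\alpha/\ell$. Its derivative has constant sign, with $|h'|\ge\alpha$. For compactly supported $v$, integration by parts gives

$$\|(\partial_t-h'\pm\lambda)v\|^2=\|v'\|^2+\int\big[(h'\mp\lambda)^2+h''\big]|v|^2dt .$$

The operator $e^h(\partial_t^2-\lambda^2)e^{-h}$ is the product of these two commuting factors, and one of them has $|h'\mp\lambda|\ge\alpha$. Consequently,

$$\|e^h(\partial_t^2-\lambda^2)y\|\ge(\alpha^3/\ell)^{1/2}\|e^hy\| . \tag{11}$$

Sum the squares over the harmonics, and let $M\lesssim1$ bound $|q|$. If $\alpha^3\ge\ell(1+MR^2)^2$, the potential term is absorbed. Then $\|e^hy\|$ is bounded by the terms containing derivatives of $\chi$. In one transition layer these are controlled by $S$. In the other, $\tau\le\ln(3/2)$, whereas $\tau\ge\ln3$ on $B(x_0,s/4)$. With (6), this yields

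$$|z(x_0)|\le T^C\big(e^{2\alpha\ell}S+2^{-\alpha}\big).$$

The choice $\alpha=\ell^{1/3}(1+MR^2)^{2/3}+C(A+\ln T)$ proves (10). If $z$ is a solution in the whole ball, case (i) applies to every $|x_0|\le R/4$, with $S$ the supremum over $|x|\le2s$.

We will mostly use the following consequence. *Let $\rho=|b-c|\ge10r$. Suppose $z$ solves the homogeneous equation in $r<|x-c|<3\rho$, with $|z|\le1$ there. If $|z|\ge e^{-A}$ somewhere in $4r\le|x-c|\le5r$, then for $T^{-C}\le s\le1$*

$$-\ln\|z\|_{L^2(B(b,s))}\lesssim A+\rho^{4/3}. \tag{12}$$

Indeed, case (ii) gives a point in $\rho<|x-c|<2\rho$ at which the required lower bound holds. Join it to $b$ within the closed shell by at most 100 steps of length at most $\rho/16$. At each step apply case (i), with $R=\rho/2$ and inner radius $\min(s/4,\rho/32)$. Finally, convert the supremum to an $L^2$ norm by (6).

To apply this to $u_a$, let $\chi$ equal one on $B(a,4r)$ and vanish outside $B(a,5r)$. Equation (1) gives $1=-\int u_a(\nabla^2\chi+q\chi)$. If $r$ is a sufficiently high power of $1/T$, the term containing $q$ is at most $1/2$ by (9). Hence $|u_a|\ge1/C$ somewhere in the transition layer. Applying (12) to $u_a/T^C$, we obtain

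$$-\ln\|u_a\|_{L^2(B(b,s))}\lesssim1+|a-b|^{4/3}\qquad(|a|\le T,\ |b|\le3T,\ T^{-2}\le s\le1). \tag{13}$$

If $b$ is close to $a$, one first replaces $B(b,s)$ by a sub-ball of half the radius whose center is at distance at least $s/2$ from $a$.

The second step shows that a small signal is unlikely to have a large response to a change in the medium. The changes we use are

$$w_{n,K}(x)=e^{-|x-n|^2/2}\cos[K\cdot(x-n)-\pi/4],\qquad |n|\le4T. \tag{14}$$

Let $|a|,|b|\le T$. The signal $F$ is either the value $u_a(b)$, with $|a-b|\ge1$, or the restriction of $u_a$ to a given ball in $B(0,3T)$, measured in $L^2$. For $w=w_{n,K}$, let $F_w$ be the corresponding value or restriction of the singly scattered field $G(wu_a)$.

*For each $p>0$ there is a constant $C$ such that, on $\Omega_T$ and outside an event of probability at most $T^{-p}$,*

$$\|F_w\|\le T^Ce^{|K|^2/2}\big(\|F\|+e^{-T^2}\big). \tag{15}$$

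This is a form of the lemma on the logarithmic derivative [10]. The Cameron–Martin norm of $w$ for the field $X$ is given by $\|w\|_X^2=C\int|\hat w(P)|^2e^{|P|^2/2}dP$. A Gaussian integration shows that $1/C\le\|w\|_X\le Ce^{|K|^2/2}$. We may therefore write $X=X'+tw/\|w\|_X$, with $t$ a standard normal variable independent of $X'$ and $Y$. Fix $X'$ and $Y$, and put $V=k^2\sigma w/\|w\|_X$. Then $\|J^2V\|_\infty\le T^5$ and $dF/dt=k^2\sigma F_w/\|w\|_X$.

Divide $[-T,T]$ into $O(T^{10})$ intervals of length at most $T^{-9}/4$. Consider an interval containing a value $t_0$ for which $\Omega_T$ holds. By (8) and (9), the Born series $\sum_j(t-t_0)^j(GV)^ju_a$, with $G$ and $u_a$ taken at $t_0$, converges for complex $|t-t_0|\le T^{-9}$. It does so uniformly for small absorption, and so represents the field at real $t$. Thus $F(t)$ is analytic and bounded by $T^C$ in this disc. Its Taylor polynomial $P$ of degree $\nu=\lceil T^3\rceil$ approximates both $F$ and $F'$ on the interval to within $e^{-T^2}$. For $\Lambda\ge1$, the inequality $\|F'\|>2\Lambda(\|F\|+e^{-T^2})$ therefore implies $\|P'\|>\Lambda\|P\|$.

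Let $P_g$ be the scalar product of $P$ with a standard complex Gaussian vector in the span of its coefficients. At each $t$, with probability at least $e^{-1/4}-e^{-4}>1/2$, we have both $|P_g|\le2\|P\|$ and $|P_g'|\ge\|P'\|/2$. But $|P_g'|>\Lambda|P_g|/4$ is possible only within distance $4\nu/\Lambda$ of one of the at most $\nu$ roots of $P_g$. By Fubini's theorem, the set where $\|P'\|>\Lambda\|P\|$ has length at most $16\nu^2/\Lambda$. Take $\Lambda=T^{p+17}$, sum over the intervals, and add the probability that $|t|>T$. This proves (15). Since $p$ is arbitrary, (15) can be imposed simultaneously for any prescribed family of $T^C$ signals and probes.

The third step is a Harnack inequality, which states that the field has no deep holes. *For each $|a|\le T$, with probability at least $1-CT^{-3/2}$,*

$$m_a(x)\le\exp\big(N+2|x-y|^{3/2}\big)\,\|u_a\|_{L^2(B(y,1/T))}\quad\text{for all }x\in\mathbb R^d,\ |y|\le2T, \tag{16}$$

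*where $N\lesssim1$ is nonrandom.*

Put $s=1/(2T)$. Let $b$ range over a grid of spacing $1/(4T)$ in $B(0,2T+1)$, so that each $B(y,1/T)$ contains some $B(b,s)$. Impose $\Omega_T$, and impose (15) for all these balls and all $w_{n,0}$ with $n\in\mathbb Z^d$, $|n|\le4T$.

Fix $b$, and let $U(n)$ be the $L^2$ norm of $u_a$ on the unit cube centered at $n\in\mathbb Z^d$. Let $c$ maximize $U(n)e^{-|n-b|^{3/2}}$, and put $\rho=|c-b|$. By (9) and (13), the maximum exists and $\rho\le T$. It suffices to prove

$$\|u_a\|_{L^2(B(b,s))}\ge U(c)\,e^{-\rho^{3/2}-N},\qquad N\lesssim1, \tag{17}$$

since (16) then follows by covering $B(x,1)$ with cubes. The choice of $c$ also gives

$$U(n)\le U(c)\exp\big(2j\rho^{1/2}+2j^{3/2}\big),\qquad j=|n-c|. \tag{18}$$

Let $\rho_0=(\ln T)^{C_1}$, where $C_1\ge1$ will be chosen below. There are three cases.

If $|a-b|\le20\max(\rho,\rho_0)$, then (17) follows from (13), the bound $U(c)\le T^C$, and $4/3<3/2$.

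If $\rho\le\rho_0$ and $|a-b|>20\rho_0$, then $u_a$ solves the homogeneous equation in $B(b,20\rho_0)$. By (6) and (18), it is bounded on $B(b,8\rho_0)$ by $U(c)e^A$ with $A\lesssim1$. Its modulus reaches $U(c)$ in $B(b,2\rho_0)$. Case (i) of (10) gives (17).

The remaining case is $\rho>\rho_0$ and $|a-b|>20\rho$. Here powers of $T$ can be absorbed in $e^{C\rho}$. Put $r=\rho^{3/4}$ and $w=\sqrt2\,w_{c,0}=e^{-|x-c|^2/2}$. Write $G(wu_a)=z_1+z_2$, where $z_1$ is generated by the part of $wu_a$ inside $B(c,r)$ and $z_2$ by the rest. By (18), the norm of $wu_a$ on the cube at $n$ is at most $U(c)e^{C\rho-j^2/4}$. Hence, by (9),

$$|z_1|\le U(c)e^{C\rho},\qquad |z_2|\le U(c)e^{C\rho-\rho^{3/2}/8}\qquad\text{in }B(0,20T).$$

We must exclude the possibility that the source of $z_1$ is nonradiating [11]. Since $q$ is real, $\bar u_a$ solves the homogeneous equation in $B(c,6r)$. Let $\chi$ equal one on $B(c,4r)$ and vanish outside $B(c,5r)$. Green's identity gives

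$$\int_{B(c,r)}w|u_a|^2=-\int z_1\big(2\nabla\chi\cdot\nabla\bar u_a+\bar u_a\nabla^2\chi\big). \tag{19}$$

The left side involves no cancellation and is at least $U(c)^2/e$. On the right, $|u_a|+|\nabla u_a|\le U(c)e^{C\rho^{5/4}}$ by (6) and (18). Thus $|z_1|\ge U(c)e^{-C\rho^{5/4}}$ somewhere in $4r\le|x-c|\le5r$. Equation (12) now yields

$$\|z_1\|_{L^2(B(b,s))}\ge U(c)\exp\big[-(\ln T)^{C_2}\rho^{4/3}\big],$$

with $C_2$ independent of $C_1$. Choose $C_1=6(C_2+1)$. Then $z_2$ is negligible in comparison, so half of this lower bound holds for $G(wu_a)$. Apply (15), in which the term $e^{-T^2}$ is negligible by (13). This proves (17), and hence (16).

The fourth step is the relay inequality. *For each $a,b\in B(0,T)$ with $|a-b|\ge1$, with probability at least $1-CT^{-3/2}$,*

$$m_a(c)\,m_b(c)\le\exp\big[(\ln T)^C\big]\,|G(a,b)|\qquad\text{for all }|c|\le T. \tag{20}$$

The response of $G(a,b)$ to a probe $w$ is $\int wu_au_b$. We will construct a probe for which this integral has no substantial cancellation.

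Impose $\Omega_T$, and impose (16) for both sources. Write $\Pi=m_a(c)m_b(c)$. Among three unit balls with centers $c$, $c+5e_1$ and $c+10e_1$, there is one, $B_0$, whose double contains neither source. Enlarge $N$ to a nonrandom integer with $2\ln T\le N\lesssim1$. By (6) and (16), we can do this so that the supremum of $|u_a|$ over any ball in $B_0$ of radius at least $1/T$ lies between $e^{-N}m_a(c)$ and $e^Nm_a(c)$. The same holds for $u_b$.

Consider a ball of radius $r\ge2/T$ in $B_0$, and the concentric balls of radii $r/2+jr/(4N)$, $0\le j\le2N$. For some $j$, the supremum of $|u_a|$ grows by at most a factor $e$ from the $j$th ball to the next. Let $x'$ be a maximum point in the closed $j$th ball. By (6), $|\nabla u_a|\le CN|u_a(x')|/r$ on $B(x',r/(8N))$. On $B(x',r/N^2)$, therefore, $u_a$ differs from $u_a(x')$ by at most $|u_a(x')|/10$.

Apply this first to $u_a$ with $r=1$, and then to $u_b$ in the resulting ball. We obtain a ball $B_*=B(x_*,N^{-4})$ on which

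$$u_au_b=f_0(1+\vartheta),\qquad|\vartheta|\le0.21,\qquad|f_0|\ge e^{-2N}\Pi,$$

with $f_0$ constant. Let $n$ be a lattice point nearest to $c$, and define

$$\psi(x)=e^{-|x-n|^2/2}\prod_{j=1}^d\cos^{2N^{12}}\!\Big(\frac{x_j-x_{*j}}N\Big). \tag{21}$$

This function is nonnegative and is at least $1/C$ on $B(x_*,N^{-5})$. Hence $B_*$ contributes at least $\Pi e^{-2N}N^{-5d}/C$ in modulus to $\int\psi u_au_b$.

For the rest of the integral, use $m_a(x)m_b(x)\le\Pi\exp(2N+4|x-c|^{3/2})$, which follows from (16). Where $N^{-4}\le|x-x_*|\le N$, the product in (21) is at most $e^{-N^2}$, because $\cos^2\theta\le e^{-\theta^2}$ for $|\theta|\le1$. Where $|x-x_*|>N$, the Gaussian envelope dominates. These two regions contribute at most $2\Pi e^{-N^2/4}$. Therefore

$$\Big|\int\psi\,u_au_b\Big|\ge\Pi e^{-3N}. \tag{22}$$

Expanding the cosines expresses $\psi$ as a combination of the probes $w_{n,K}$, with $K\in(2/N)\mathbb Z^d$ and $|K_j|\le2N^{11}$. The moduli of the coefficients sum to at most 2. These probes, for all lattice points $|n|\le2T$, form a nonrandom family of at most $T^C$ members, and we impose (15) on all of them. Then (22) gives

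$$\Pi\le T^Ce^{3N+6N^{22}}\big(|G(a,b)|+e^{-T^2}\big).$$

By (13), $\Pi\ge e^{-T^{3/2}}$, so the last term can be absorbed. This proves (20).

The fifth step is the passage to the limit. For fixed $a,b,c\in B(0,T)$, the following hold with probability at least $1-1/T$, with a new $N=(\ln T)^C$:

$$-N\le D(a,b)\le N(1+|a-b|^{4/3}), \tag{23}$$

$$|D(a,y)-D(a,y')|\le N+2|y-y'|^{3/2}\quad\text{for all }y,y'\in B(0,2T), \tag{24}$$

$$|D(a,b)-D(b,a)|\le N,\qquad D(a,b)\le D(a,c)+D(c,b)+N. \tag{25}$$

Equation (23) comes from (9) and (13), and Eq. (24) from (16). For $|a-b|<2$, Eq. (25) follows from (23). For $|a-b|\ge2$, we have $|G(a,b)|\le T^Cm_a(b)$ by (6). Equation (20) with $c=b$, together with (13), gives the converse bound. Thus

$$\big|D(a,b)+\ln|G(a,b)|\big|\le N\qquad(|a-b|\ge2), \tag{26}$$

and (25) follows from reciprocity and (20). Since $T$ can be taken arbitrarily large, (23) shows that $D(a,b)$ is integrable and that $\mathbb E D(0,x)\ge-C\ln^C(2+|x|)$.

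The inequality in (25) is subadditive only up to an error, a situation familiar from Derriennic's work [12]. We reduce it directly to Kingman's theorem [12]: a stationary integrable subadditive process whose mean is at least $-Cn$ converges, after division by $n$, almost surely and in mean.

Fix $x\ne0$ and write $D_{ij}=D(ix,jx)$. For an interval $I$ of integers, let $Z(I)$ be the largest positive part of $D_{ij}-D_{ih}-D_{hj}$ with $i,h,j\in I$. Stationarity and a union bound in (25), valid for every large $T$, give $\mathbb EZ(I)\le C\ln^C(2+|I|+|x|)$. Hence the stationary sequence

$$W_i=\sum_{j\ge0}2^{-j}Z\big([i-2^j,i+2^j]\big)$$

satisfies $\mathbb EW_0\le C\ln^C(2+|x|)$.

Let $\widetilde D_{ij}$ be the minimum of $\sum_rD_{i_{r-1}i_r}$ over all increasing chains of integers from $i$ to $j$. This process is exactly subadditive. We claim that

$$0\le D_{0n}-\widetilde D_{0n}\le2\sum_{i=0}^{2n}W_i. \tag{27}$$

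The first inequality is obvious. For the second, place a minimizing chain in the dyadic block $[0,2^h)$ with $n<2^h\le2n$. Merge its links recursively, from small dyadic blocks to large ones. Joining the two halves of a block $I$ takes at most two triangle inequalities and costs at most $2Z(I)$. If $|I|=2^j$, then $Z(I)\le2^{-j}\sum_{i\in I}Z([i-2^j,i+2^j])$. Summing over the blocks proves (27).

By (27), $\mathbb E\widetilde D_{0n}\ge-Cn$ for this $x$, so $\widetilde D_{0n}/n$ converges almost surely. Let $\Delta(x)$ be the difference between the upper and lower limits of $D(0,tx)/t$. By (24) and the Borel–Cantelli lemma along $T=2^j$, these limits are the same for real and for integer $t$. Birkhoff's theorem applied to (27) gives

$$\mathbb E\Delta(x)\le4\,\mathbb EW_0\le C\ln^C(2+|x|).$$

But $\Delta(Lx)=L\Delta(x)$ for $L>0$. Letting $L\to\infty$, we find that $\Delta(x)=0$ almost surely. The limit (4) therefore exists and is finite.

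For fixed $y$, Eq. (24) and the approximate symmetry in (25) show that $[D(y,y+tx)-D(0,tx)]/t\to0$ in probability. The limit is thus invariant under all translations of the medium. Since $X$ is mixing and $Y$ is independent and ergodic, the medium is ergodic, and the limit is nonrandom.

It is nonnegative by (23), positively homogeneous by definition, and even by (25) and stationarity. Apply (25) to the points $0$, $tx$ and $t(x+y)$, divide by $t$, and pass to the limit in probability. This gives the triangle inequality in (5). Finally, (26) with $T=t^2$ and the Borel–Cantelli lemma give the assertion about point values. The theorem is proved.

The zeros of a seminorm form a linear subspace. Call a direction extended if $\xi^{-1}$ vanishes there, as in Ref. [1]. In two dimensions the extended directions then comprise nothing, a single line, or the whole plane. In three dimensions they may also form a plane, but never a proper cone with nonempty interior.

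As an example, take Gaussian statistics with the correlation function of Ref. [1],

$$B_\varepsilon(x_1,x_2)=\sigma_\varepsilon^2\exp\big(-\mu x_1^2/l_\varepsilon^2-x_2^2/\mu l_\varepsilon^2\big),\qquad\mu\ge1. \tag{28}$$

Its spectrum is bounded below by a multiple of $\exp(-\mu l_\varepsilon^2|K|^2/4)$, so the theorem applies for every finite $\mu$. Measure the angle $\phi$ from the short axis of the correlation ellipse, and write $\xi_\perp^{-1}=\xi^{-1}(0)$ and $\xi_\parallel^{-1}=\xi^{-1}(\pi/2)$. The statistics are invariant under reflection in either axis. Since $(x_1,0)$ is the midpoint of $(x_1,\pm x_2)$, convexity gives $\gamma(x_1,0)\le\gamma(x_1,x_2)$, and similarly for the other axis. Together with (5), this yields

$$\max\big(\xi_\perp^{-1}|\cos\phi|,\ \xi_\parallel^{-1}|\sin\phi|\big)\le\xi^{-1}(\phi)\le\xi_\perp^{-1}|\cos\phi|+\xi_\parallel^{-1}|\sin\phi| . \tag{29}$$

A wave localized along the short axis is therefore localized at every angle $|\phi|<\pi/2$, and there is no critical angle $\phi_c<\pi/2$. If the long axis is extended, the entire profile is determined: $\xi^{-1}(\phi)=\xi_\perp^{-1}|\cos\phi|$. A maximum at an oblique angle is compatible with (29) only when the wave is localized in all directions. The extended sectors of Ref. [1], and the bimodal profiles that accompany them, are thus excluded. They cannot be recovered as weak-scattering asymptotics either, because any finite pointwise limit of $\xi^{-1}(\phi)/\sigma_\varepsilon^2$ again satisfies (29).

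This also explains why the analogy with directional gaps in photonic crystals fails. In a perfect crystal the wave conserves its quasimomentum. In a random medium it can be redirected at any point, and by (20) this costs only a power of $\ln L$ in the exponent over a distance $L$. Two extended directions can then be combined into any third direction in their plane. A periodic structure with a uniformly random shift is an admissible $Y$ in Eq. (2). The conclusion therefore holds, at sufficiently large distances, for a photonic crystal with an arbitrarily weak Gaussian admixture.

In summary, for the media (2) in two and three dimensions, the inverse localization length exists, is self-averaging, and defines a seminorm at almost every wave number and disorder strength. This replaces the perturbative angular phase diagram by an exact constraint that holds at any finite anisotropy. The theorem does not give the magnitude of $\xi$ or decide whether it is finite. Nor does it exclude a single extended line in two dimensions, or an extended line or plane in three, which self-consistent theory [3] expects to be absent for short-range correlations. In two dimensions, proving localization along any two nonparallel directions now suffices to establish it along all of them.

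**References**

[1] G. Samelsohn and V. Freilikher, *Localization of classical waves in weakly scattering two-dimensional media with anisotropic disorder*, arXiv:cond-mat/0406408 (2004).

[2] P. Wölfle and R. N. Bhatt, Phys. Rev. B **30**, 3542 (1984).

[3] M. Piraud, L. Sanchez-Palencia, and B. van Tiggelen, Phys. Rev. A **90**, 063639 (2014).

[4] A.-S. Sznitman, Commun. Pure Appl. Math. **47**, 1655 (1994).

[5] M. P. W. Zerner, Ann. Appl. Probab. **8**, 246 (1998).

[6] M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).

[7] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. **163**, 343 (2006), Sec. 3 and Appendix C.

[8] OpenAI, *Pure-point spectrum for the two-dimensional Anderson model at every positive disorder*, preprint, github.com/openai/math (2026).

[9] V. Z. Meshkov, Math. USSR Sb. **72**, 343 (1992); J. Bourgain and C. E. Kenig, Invent. Math. **161**, 389 (2005).

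[10] W. K. Hayman, *Meromorphic Functions* (Clarendon, Oxford, 1964).

[11] A. J. Devaney and E. Wolf, Phys. Rev. D **8**, 1044 (1973).

[12] J. F. C. Kingman, Ann. Probab. **1**, 883 (1973); Y. Derriennic, Ann. Probab. **11**, 669 (1983).
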